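# Nucleation Bursts and Barriers to Attachment: The Island Density Exponent in Attachment-Limited Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a barrier hinders attachment to islands, the island density is usually taken to scale with flux as $N\propto F^{\chi}$ with $\chi=2i/(i+3)$, where $i$ is the critical size. We prove that the underlying rate equations do not obey this law for any $i\ge2$. Nearly all islands form in an early burst, and $\chi=(2i+1)/(i+5)$. We determine $N$ up to constant factors for all fluxes, coverages and barrier strengths. We also find the limiting amplitude and show that the law persists when unstable clusters are followed explicitly. The transformation rules proposed for Si/Si(111)7×7 give $\chi=5/7$ for fast diffusion and no detachment. If the islands are confined to "magic" triangular shapes, then $N\propto F\ln^2(1/F)$ instead.

---

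Counting the islands formed in the first fraction of a monolayer is a standard way to measure atomic rates on a surface. The dependence of their density on flux is summarized by the exponent in $N\propto F^\chi$. If islands absorb every atom that reaches them, $\chi=i/(i+2)$, where $i$ is the size of the largest unstable cluster [1]. A reconstruction or a surfactant can make incorporation much slower than diffusion, and the exponent is then larger.

On Si(111)7×7 an island advances only by removing the reconstruction next to it [2]. Magic island sizes appear [3], and the measured exponent is 0.75 [4]. Mysliveček *et al.* [5] reproduced this value in kinetic Monte Carlo simulations with barriers to attachment. They interpreted it with Kandel's formula [6],

$$\chi_{\rm K}=\frac{2i}{i+3}.\tag{1}$$

This remains the accepted law of attachment-limited growth and is used to analyze silicon and organic films [7]. Hamadna and Amar [8] tested it by solving self-consistent rate equations numerically. Their extrapolations were reported to support Eq. (1) when nucleation is also hindered, and to give lower values for $i>1$ when it is not.

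Here we show that Eq. (1) fails for every $i\ge2$, and that the attachment-limited exponent is

$$\chi=\frac{2i+1}{i+5}.\tag{2}$$

We obtain it from a two-sided estimate of $N$ that holds for all parameter values and assumes no steady state. We then find the amplitude, remove the assumption that unstable clusters are in equilibrium, and solve the limit of perfectly magic islands.

The mechanism has precedents. Bursts of nucleation are familiar from colloid synthesis [9]. For $i=1$, the number of islands is known to saturate when capture grows fast enough with size [10]. Venables and Brune stressed that barriers make the initial transient more important [11]. For point islands the transient ends at a density proportional to $F^{(i+1)/(i+3)}$, which later nucleation far exceeds [12]. We know of no earlier statement of Eq. (2).

We use the critical-size approximation with $i\ge2$ and write $q=i+1$. Free (non-transformed) units have density $n$ per lattice cell. Stable islands of $q$ units appear at the rate $J=Kn^q$. An island captures units at the rate $kan$, where $k$ is the rate constant for crossing the barrier and the capture number $a$ depends on the state of the island. Evaporation, coalescence, deposition on top of islands and detachment from stable islands are neglected.

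Let $\bar s(t,t')$ and $\bar a(t,t')$ be the mean size and mean capture number at time $t$ of islands born at $t'$. Starting from an empty surface,

$$\frac{dN}{dt}=J,\qquad \frac{dn}{dt}=F-qJ-kCn,\qquad C=\int_0^t\bar a\,dN(t').\tag{3}$$

The total coverage is

$$\theta=Ft=n+\Theta,\qquad \Theta=\int_0^t\bar s\,dN(t').\tag{4}$$

All capture rates are proportional to $n$, so the natural clock is the *exposure* $\tau(t)=k\int_0^t n\,dt'$. An island born at $t'$ has age $x=\tau(t)-\tau(t')$. Our main estimate needs only two properties of island growth:

$$\bar s\le c_+\left[1+\min(x^2,\ell x)\right],\tag{A}$$

$$\bar a\ge c_-\gamma(x),\qquad \gamma(x)=\min(1+x,\ell).\tag{B}$$

Here $c_\pm$ are positive constants. The kinetic length $\ell\in[1,\infty]$ is the radius beyond which diffusion limits capture. It is of order $D/k$, where $D$ is the diffusion constant. We verify (A) and (B) for two models.

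The first model consists of the usual equations for the densities $n_s$ of islands of size $s$, with barrier and diffusion acting in series:

$$\frac{dn_s}{dt}=kn\,(a_{s-1}n_{s-1}-a_sn_s),\qquad \frac1{a_s}=\frac1{\sqrt s}+\frac1{\ell_s(t)}.\tag{5}$$

For $s=q$ the gain term is replaced by $J$. If $\ell_s(t)\equiv\ell$, Jensen's inequality gives $d\bar s/dx=\bar a\le\min(\sqrt{\bar s},\ell)$. Hence

$$\sqrt{\bar s}\le\sqrt q+x/2,\tag{6}$$

and $\bar s\le q+\ell x$, which proves (A).

For (B), suppose only that $a\ge c\min(\sqrt s,\ell)$. In Eq. (5) this holds with $c=1/2$. The mean exposure needed to reach size $r^2$, with $r\le\ell$, is at most $\sum_{s<r^2}(c\sqrt s)^{-1}\le2r/c$. Take $r=\min(cx/4,\ell)$. By Markov's inequality, this size is reached by age $x$ with probability at least $1/2$. Thus $\bar a\ge cr/2$, and together with $\bar a\ge c$ this proves (B).

Self-consistent capture numbers make $\ell_s(t)$ vary with size and time. If $\ell_s(t)\ge\ell$, the same arguments give Eq. (6), property (A) with $\ell=\infty$, and property (B) with $\ell$.

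The second model keeps the island shapes and the transformation rules of Ref. [5], with fast diffusion and no detachment. Each island grows independently, in a uniform dilute gas, on the lattice of triangular half-unit cells. A nucleus has three cells, so $i=2$. A free cell next to the island transforms at a rate proportional to $n$. The coefficient depends on whether the cell is faulted and on its number of transformed neighbors. We choose $k$ so that these coefficients lie in $[w,1]$, with $w>0$. Both properties then hold with $\ell=\infty$.

To prove (B), divide the lattice into parallel strips in two directions. Two crossing strips share two cells, so an island of size $s$ meets at least $\sqrt{s/2}$ strips of one direction. Each of them contains at least two free cells adjacent to the island. Hence $a\ge w\sqrt{2s}$, and the argument above applies.

To prove (A), we use the path counting standard for random growth [13]. Give each cell a Poisson clock of unit rate in exposure, so that it can transform only when its clock rings. If the island extends $d$ steps from its nucleus, the clocks have rung in order along a self-avoiding path of $d$ cells. There are at most $3\cdot2^d$ such paths. The probability is therefore at most $3(2x)^d/d!$, which is below $3\cdot2^{-d}$ for $d\ge4ex$. The mean square radius is thus $O(1+x^2)$, and so is $\bar s$.

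*Growth.* We write $\lesssim$ for an inequality up to a factor depending only on $i$ and $c_\pm$, and $\asymp$ when it holds in both directions. Define

$$N_{\rm nuc}=\Big(\frac{KF^i}{k^{i+1}}\Big)^{\frac1{i+1}},\quad N_{\rm att}=\Big(\frac{K^3F^{2i+1}}{k^{2i+4}}\Big)^{\frac1{i+5}},\quad N_{\rm diff}=\Big(\frac{KF^i\theta}{(k\ell)^{i+1}}\Big)^{\frac1{i+2}}.$$

**Result 1.** *For all $F$, $K$, $k$, $\ell$ and $\theta$, every solution of Eqs. (3) and (4) with properties (A) and (B) satisfies*

$$N\asymp\min\Big\{\frac{K\theta^{i+2}}F,\ \theta,\ \min(N_{\rm nuc},N_{\rm att})+N_{\rm diff}\Big\}.\tag{7}$$

*The lower bound uses only (A), and the upper bound only (B).*

The first two entries describe coverages at which the initial nucleation is still under way. The last contains three regimes, with exponents $i/(i+1)$, $(2i+1)/(i+5)$ and the standard $i/(i+2)$. No term has an exponent above Eq. (2). At fixed $K$, $k$, $\ell$ and $\theta$ it follows that

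$$N(\lambda F)\lesssim\lambda^{(2i+1)/(i+5)}N(F)\qquad\text{for all }\lambda\ge1.$$

Since $\chi_{\rm K}$ exceeds Eq. (2) by $3(i-1)/[(i+3)(i+5)]$, Eq. (1) cannot hold over an arbitrarily wide flux range, whatever the barrier. For the lattice model, Eq. (7) gives $N\asymp F^{5/7}$ as $F\to0$ at fixed coverage.

To prove Result 1, measure densities in units of $(k/K)^{1/(i-1)}$ and time in units of $k^{-1}(K/k)^{1/(i-1)}$. This leaves $\tau$ unchanged, sets $K=k=1$, and replaces $F$ by

$$f=(F/k)(K/k)^{2/(i-1)}.$$

In these units

$$N_{\rm nuc}=f^{i/q},\qquad N_{\rm att}=f^{(2i+1)/(i+5)},\qquad N_{\rm diff}^{\,i+2}=f^qt/\ell^q .$$

Put $N_b=\min(N_{\rm nuc},N_{\rm att})$. It equals $N_{\rm att}$ for $f\le1$ and $N_{\rm nuc}$ for $f\ge1$. Put also $P(t)=\min(f^qt^{i+2},ft)$. The claim is $N\asymp\min(P,N_b+N_{\rm diff})$.

We begin with the lower bound. Since $N=\int_0^t n^q\,dt'$, Hölder's inequality gives

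$$\tau\le N^{1/q}t^{i/q}.\tag{8}$$

As $\Theta$ is nondecreasing, integration of Eq. (4) gives $ft^2/2\le\tau+t\Theta$. So either $\tau\ge ft^2/4$ or $\Theta\ge ft/4$.

In the first case, Eq. (8) yields $N\gtrsim f^qt^{i+2}$. In the second, (A) yields $N[1+\min(\tau^2,\ell\tau)]\gtrsim ft$. Then either $N\gtrsim ft$, or both $N\tau^2\gtrsim ft$ and $N\ell\tau\gtrsim ft$. Inserting Eq. (8) into the last two inequalities, we find in every case

$$N(t)\gtrsim\min\{P,\ \max(N_{\rm K},N_{\rm diff})\},\qquad N_{\rm K}(t)=(f^qt^{1-i})^{1/(i+3)}.\tag{9}$$

The function $P$ increases with time and $N_{\rm K}$ decreases. They cross at the value $N_b$, at the time

$$t_b=f^{-(i+2)/(i+5)}\quad(f\le1),\qquad t_b=f^{-1/q}\quad(f\ge1).$$

Thus $N\gtrsim P$ for $t\le t_b$. For later times, $N(t)\ge N(t_b)\gtrsim N_b$. Equation (9) also gives $N\gtrsim\min(P,N_{\rm diff})$ at all times. This proves the lower bound.

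This argument locates the error in Eq. (1). The scale $N_{\rm K}=(f^{2i}\theta^{1-i})^{1/(i+3)}$ has Kandel's flux dependence, but it falls with coverage, whereas $N$ cannot. Reference [6] integrates $dN^{(i+3)/2}/d\theta\propto F^i\theta^{-(i+1)/2}$ from a starting coverage that is treated as independent of flux, and drops the islands already present. For $i\ge2$ the integral is dominated by its lower end. That end lies at the burst coverage $ft_b=f^{3/(i+5)}$, which moves with the flux.

The upper bound requires control of nucleation after the burst. Let $G(\tau)$ be continuous, positive and nondecreasing, with $G\le C$ for $\tau\ge\tau_2=\tau(t_2)$. Equation (3) gives $dN/d\tau=n^i$ and $dn/d\tau\le f/n-G$. Multiplying the latter by $n^i$ and using Young's inequality,

$$\frac1q\frac{dn^q}{d\tau}\le fn^{i-1}-Gn^i\le\frac Gi\Big[\Big(\frac fG\Big)^i-n^i\Big].$$

Divide by $G$ and integrate by parts. Because $1/G$ is nonincreasing,

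$$N(t)-N(t_2)\le\frac{n(t_2)^q}{G(\tau_2)}+\int_{\tau_2}^{\tau(t)}\Big(\frac fG\Big)^id\tau.\tag{10}$$

Now take $0<t_1\le t_2$, and write $M=N(t_1)$ and $\Delta=\tau_2-\tau(t_1)$. Applying (B) to the islands born before $t_1$, we may choose $G=c_-M\gamma(\tau-\tau(t_1))$. The range of exposures with $\gamma=\ell$ has length at most $ft/(c_-M\ell)$, because $\int C\,d\tau\le\Theta\le ft$. Splitting the integral in Eq. (10) accordingly gives

$$N(t)-N(t_2)\lesssim\frac{n(t_2)^q}{M\gamma(\Delta)}+\frac{f^i}{M^i(1+\Delta)^{i-1}}+\frac{f^qt}{(M\ell)^q}.\tag{11}$$

We also need a bound on $n$. Since $dn/dt\le f$, we have $n(t-v)\ge n(t)-fv$ for $0\le v\le n(t)/f$. Integrating the $q$th power gives

$$n^{i+2}\le(i+2)fN.\tag{12}$$

The bound $N\le P$ follows from $n\le ft$ and $N\le\Theta\le ft$. It remains to show that $N(t)\lesssim M$, where $M=N_b+N_{\rm diff}(t)$.

We may assume $N(t)>2M$. Choose $t_1$ and $t_2$ so that $N(t_1)=M$ and $N(t_2)=2M$. By Eq. (12), $n\lesssim(fM)^{1/(i+2)}$ up to $t_2$. The integral of $n^i\,d\tau$ between the two times equals $M$, so

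$$\Delta\gtrsim(M^2/f^i)^{1/(i+2)}.\tag{13}$$

We divide the three terms of Eq. (11) by $M$ and check that each is bounded.

The third is $(N_{\rm diff}/M)^{i+2}\le1$.

For $f\ge1$, the second is at most $(N_{\rm nuc}/M)^q\le1$. For $f\le1$, Eq. (13) shows that it is $\lesssim(N_{\rm att}/M)^{i(i+5)/(i+2)}\le1$.

The first is $\lesssim(f^q/M^{i+3})^{1/(i+2)}/\gamma(\Delta)$. There are three cases.

- If $\gamma(\Delta)=1+\Delta$ and $f\ge1$, then $M\ge f^{i/q}$ gives $f^q/M^{i+3}\le f^{(1-i)/q}\le1$.
- If $\gamma(\Delta)=1+\Delta$ and $f\le1$, then by Eq. (13) the term is $\lesssim(N_{\rm att}/M)^{(i+5)/(i+2)}\le1$.
- If $\gamma(\Delta)=\ell$, we use $f^qt\le M^{i+2}\ell^q$. The term is then $\lesssim(M\ell t)^{-1/(i+2)}$. Moreover $M<N(t)\le f^qt^{i+2}\le M^{i+2}(\ell t)^q$, so $M\ell t>1$.

This completes the proof of Result 1.

Equation (7) also gives the limits of the attachment-limited regime. For $K/k$ and $\theta$ of order one, the condition $N_{\rm diff}\ll N_{\rm att}$ reads

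$$\ell\gg N^{-(i^2+2)/[(i+1)(2i+1)]}.$$

For $i=2$ this is $\ell\gg N^{-2/5}$. The steep law therefore survives when the kinetic length is well below the island spacing $N^{-1/2}$, the threshold of Ref. [6].

If growth is hindered but nucleation is not, $K/k$ is large and $f$ can exceed one. The exponent is then $i/(i+1)$. This offers an explanation for the lower values found for that case in Ref. [8].

*Saturation.* In the attachment-limited regime the constant in Eq. (7) can be identified. Let $u,R,\nu,X$ start from zero at $\sigma=0$ and solve

$$\frac{du}{d\sigma}=1-uR,\qquad \frac{dR}{d\sigma}=\frac{u\nu}2,\qquad \frac{d\nu}{d\sigma}=u^q,\qquad \frac{dX}{d\sigma}=u.\tag{14}$$

**Result 2.** *Consider Eq. (5) with $\ell_s(t)\ge\ell$. Let $f\to0$ in such a way that $t/t_b\to\infty$ and $N_{\rm diff}/N_{\rm att}\to0$. Then*

$$N/N_{\rm att}\to A_i=\nu(\infty),\qquad 0<A_i<\infty.\tag{15}$$

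The limit does not depend on coverage or on the form of the diffusive capture numbers.

For the proof, put $\tau_b=ft_b^2=f^{-(i-1)/(i+5)}$, which tends to infinity. Direct substitution gives

$$N_{\rm att}=f^qt_b^{i+2},\qquad N_{\rm att}\tau_b^2=ft_b,\qquad \Big(\frac{N_{\rm diff}}{N_{\rm att}}\Big)^{i+2}=\Big(\frac{\tau_b}\ell\Big)^q\frac t{t_b}.$$

In particular, $\tau_b/\ell\to0$.

Define $h(s)=\sum_{r=q}^{s-1}(r^{-1/2}+\ell^{-1})$. By Eq. (5), its mean over islands born at the same time satisfies $d\langle h\rangle/dx\ge1$. Since $h\le2\sqrt s+s/\ell$, we obtain $x\le2\sqrt{\bar s}+\bar s/\ell$. Combined with Eq. (6), this shows that $\bar s=x^2/4+o(\tau_b^2)$, uniformly for $x=O(\tau_b)$.

Rescale time by $t_b$, and set $n=ft_bu$, $\tau=\tau_bX$ and $N=N_{\rm att}\nu$. On any interval $0\le\sigma\le S$ of rescaled time, Eq. (4) becomes

$$u(\sigma)=\sigma-\frac14\int_0^\sigma[X(\sigma)-X(\sigma')]^2\,d\nu(\sigma')+o(1),\tag{16}$$

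with $dX/d\sigma=u$ and $d\nu/d\sigma=u^q$.

Because $0\le u\le\sigma$, the functions $X$ and $\nu$ are uniformly Lipschitz. They converge uniformly along subsequences, and by Eq. (16) so does $u$. Differentiating the limiting equation, with $R=\frac12\int_0^\sigma[X(\sigma)-X(\sigma')]\,d\nu(\sigma')$, gives Eq. (14). Its solution is unique, so the whole family converges on $[0,S]$.

Result 1 bounds the limiting $\nu(S)$ independently of $S$. Hence $A_i$ is finite, and it is clearly positive. By Eq. (12), $u$ is bounded. The inequality $\sigma\le u+\nu X^2/4$ then shows that $X\to\infty$.

Finally, apply Eq. (11) with $t_1=t_b$ and $t_2=St_b$. Writing $Y=X(S)-X(1)$ for the solution of Eq. (14), we find

$$\limsup\frac{N(t)-N(St_b)}{N_{\rm att}}\lesssim\frac{u(S)^q}{\nu(1)\,Y}+\frac1{\nu(1)^i\,Y^{i-1}}.$$

The right side vanishes as $S\to\infty$, which proves Eq. (15).

The form $J=Kn^q$ is normally justified by assuming that unstable clusters are in equilibrium with the free units [14]. One might suspect that this assumption fails during a burst. We therefore follow these clusters explicitly. For $2\le s\le i$ let

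$$\frac{dn_s}{dt}=kn\,(a_{s-1}n_{s-1}-a_sn_s)-b_sn_s+b_{s+1}n_{s+1}.\tag{17}$$

Here $n_1=n$ and $b_q=0$. The capture numbers $a_1,\dots,a_i$ and the dissociation rates $b_2,\dots,b_i$ are positive constants. The nucleation rate is $J=ka_inn_i$, and $n$ is fixed by conservation of mass.

**Result 3.** *For Eqs. (5) and (17) with $\ell_s(t)\ge\ell$, let $F\to0$ at fixed $\theta$, $k$, $a_1,\dots,a_i$ and $b_2,\dots,b_i$, with $N_{\rm diff}/N_{\rm att}\to0$. Then Eq. (15) holds with*

$$K=ka_i\prod_{s=2}^i\frac{ka_{s-1}}{b_s}.$$

The change of units multiplies the $b_s$ by a fixed factor, so we again take $K=k=1$. The mass outside stable islands is $\rho=n+\sum_{s=2}^isn_s$. With a dot denoting $d/dt$,

$$\dot\rho=f-qJ-Cn,$$

$$\dot n=f-Cn-2a_1n^2-n\sum_{s=2}^ia_sn_s+b_2n_2+\sum_{s=2}^ib_sn_s.$$

In particular, $\dot n/n\ge-C-O(\rho)$. The ratios $z_s=n_s/n^s$, with $z_1=1$, satisfy

$$\dot z_s=a_{s-1}z_{s-1}-(b_s+a_sn+s\,\dot n/n)\,z_s+b_{s+1}n\,z_{s+1}.\tag{18}$$

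For $s\ge2$ they start from zero, since $n\simeq ft$ and $n_s=O(t^{2s-1})$ at short times.

Set $Z_1=1$ and $Z_s=4a_{s-1}Z_{s-1}/b_s$. Suppose that $\rho+C\le\eta$, with $\eta$ a small constant. At a first time when some $z_s$ with $s\ge2$ reaches $Z_s$, Eq. (18) would give $\dot z_s\le-\frac34b_sZ_s+O(\eta)<0$, which is impossible. So, as long as $\rho+C\le\eta$,

$$z_s\le Z_s,\qquad J=O(n^q),\qquad \rho=n\,[1+O(n)].\tag{19}$$

For $t\le St_b$ we have $\rho+C\le ft\to0$, because $C\le\Theta$. Thus Eq. (19) holds there, and it gives $\dot n/n=f/n+o(1)$ and $\dot\rho\ge f-o(1)\rho$. The second relation implies that $f/n\to0$ uniformly on $[\delta t_b,St_b]$, for each $\delta>0$.

On this interval Eq. (18) reduces to $\dot z_s=a_{s-1}z_{s-1}-b_sz_s+o(1)$. Since $t_b\to\infty$, induction on $s$ gives $z_s\to\prod_{r=2}^s(a_{r-1}/b_r)$ uniformly on $[2\delta t_b,St_b]$. Hence $J/n^q$ is bounded and tends to one at every rescaled time $\sigma>0$. The convergence to Eq. (14) follows as before.

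At later times, as long as $\rho+C\le\eta$, Eq. (19) gives $d\rho/d\tau\le2f/\rho-C$ and $dN/d\tau=O(\rho^i)$. So Eqs. (10) and (11) hold, up to constants, with $\rho$ in place of $n$. They show that $N=O(N_{\rm att})$, and by the Cauchy–Schwarz inequality $C\le\sqrt{N\Theta}\to0$.

For $t\ge2t_b$, property (B) bounds $C$ below by a constant times $N_{\rm att}\tau_b=1/t_b$. The inequality for $d\rho/d\tau$ then keeps $\rho=O(ft_b)\to0$. Thus $\rho+C$ never reaches $\eta$, and the last step in the proof of Result 2 applies. This proves Result 3.

Result 3 treats a barrier to both nucleation and growth, the case for which Ref. [8] reported agreement with Eq. (1). For the equations written here, that limit is excluded. We have not repeated the numerical work of Ref. [8].

Quantities extracted from island counts change accordingly. If Eq. (1) was used to infer a critical size $i_{\rm K}$, the same exponent gives, through Eq. (2),

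$$i=(3i_{\rm K}-1)/2.$$

The value $\chi=1.25$ measured for growth from disilane [4] corresponds to $i=7$, rather than the value 5 found in Ref. [6]. Similarly, let $k\propto e^{-E_k/k_BT}$ and $K/k\propto e^{E_i/k_BT}$. The Arrhenius energy of $N$ is then $[3E_i+(2i+1)E_k]/(i+5)$, in place of $2(E_i+iE_k)/(i+3)$.

*Magic islands.* In the rules of Ref. [5], one step is much slower than the others. A faulted cell with a single transformed neighbor has a barrier of 1.95 eV, while every other boundary cell has at most 1.6 eV. The exponent 5/7 applies as $F\to0$ at any fixed ratio of these rates. We now take the opposite order of limits and make the fast steps instantaneous.

Growth then proceeds by whole rows, as in Ref. [3]. The nucleus, a faulted cell with two unfaulted neighbors, completes at once to a triangle of side 2. A triangle of side $j$ contains $j^2$ cells. It is bordered by $3j$ faulted cells, each with one transformed neighbor. Once one of them transforms, its row fills by fast steps, which alternate between an unfaulted cell and a faulted cell with two transformed neighbors. The process stops at the triangle of side $j+1$.

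Let $k$ be three times the rate constant of the slow step. The side then jumps from $j$ to $j+1$ at rate $j$ per unit exposure. This is a Yule process started from 2, for which

$$p_j(x)=(j-1)e^{-2x}(1-e^{-x})^{j-2},\qquad \bar s=6e^{2x}-2e^x,\qquad \bar a=\frac{d\bar s}{dx}\ge10e^{2x}.$$

The peak of the size distribution at the magic size $j^2$ has weight $\int p_j(x)\,dN(t')$. In Eq. (3) we have $J=Kn^3$, and the loss term $qJ$ becomes $4J$.

**Result 4.** *For perfectly triangular islands, as $F\to0$ at fixed $\theta$, $K$ and $k$,*

$$N=[1+o(1)]\,\frac{KF}{16k^2}\,\ln^2\frac{k^3}{K^2F}.\tag{20}$$

In reduced units the claim is $N\simeq fL^2$, with $L=\frac14\ln(1/f)$. From $n\,dn/d\tau\le f$ we get $n^2\le2f\tau$. Therefore $N\le f\tau^2$ and $\Theta\le6f\tau^2e^{2\tau}$.

Fix $0<\eta<1$. For $\tau\le(1-\eta)L$, the last bound gives $\Theta=o(\sqrt f)$. Since $\tau\le ft^2/2$, Eq. (4) yields

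$$n\ge\sqrt{2f\tau}-o(\sqrt f).$$

Hence $N\simeq f\tau^2$ both at $\tau=1$ and at $\tau=(1-\eta)L$. The latter exposure is reached at a coverage $n+\Theta=O(\sqrt{fL})$, which tends to zero. At fixed coverage, therefore, $N\ge[1-o(1)](1-\eta)^2fL^2$.

The islands born before $\tau=1$ ensure that $C\ge G=5fe^{2(\tau-1)}$ afterwards. Apply Eq. (10) at $\tau_2=(1+\eta)L$. The density of all islands born later is at most

$$O\big(f^{1+\eta/2}L^{3/2}\big)+O\big(f^{1+\eta}\big)=o(f).$$

So $N\le(1+\eta)^2fL^2+o(f)$. Letting $\eta\to0$ proves Eq. (20).

The same transformation rules thus give $\chi=5/7\approx0.71$ at fixed rates, and $\chi=1$, up to a logarithmic factor, when only magic shapes occur. The measured 0.75 and the simulated $0.76\pm0.03$ and $0.75\pm0.04$ [5] lie between these limits. This comparison is only indicative. The simulations cover a finite flux range and allow transformed islands to decay, which our equations exclude. We have not treated that decay, or the equilibration experiments discussed in Ref. [5].

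In summary, we have determined the island density in the rate equations with a barrier to attachment, up to constant factors, for all parameter values and every $i\ge2$. In the attachment-limited regime it is fixed by an early burst of nucleation. The exponent is $(2i+1)/(i+5)$ rather than $2i/(i+3)$, and the amplitude follows from a parameter-free system of differential equations. Confining the islands to magic shapes makes the flux dependence steeper still.

---

**References**

[1] J. A. Venables, G. D. T. Spiller, and M. Hanbücken, Rep. Prog. Phys. **47**, 399 (1984).

[2] H. Tochihara and W. Shimada, Surf. Sci. **296**, 186 (1993).

[3] B. Voigtländer, M. Kästner, and P. Šmilauer, Phys. Rev. Lett. **81**, 858 (1998).

[4] L. Andersohn, Th. Berke, U. Köhler, and B. Voigtländer, J. Vac. Sci. Technol. A **14**, 312 (1996).

[5] J. Mysliveček, T. Jarolímek, P. Šmilauer, B. Voigtländer, and M. Kästner, Phys. Rev. B **60**, 13869 (1999); arXiv:cond-mat/9905077.

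[6] D. Kandel, Phys. Rev. Lett. **78**, 499 (1997); arXiv:cond-mat/9804155. See Eqs. (11)–(17) there.

[7] D. I. Rogilo *et al.*, Phys. Rev. Lett. **111**, 036105 (2013); A. Pimpinelli, L. Tumbek, and A. Winkler, J. Phys. Chem. Lett. **5**, 995 (2014).

[8] S. Hamadna and J. G. Amar, Phys. Rev. E **109**, 034803 (2024).

[9] V. K. LaMer and R. H. Dinegar, J. Am. Chem. Soc. **72**, 4847 (1950); D. B. K. Chu, J. S. Owen, and B. Peters, J. Phys. Chem. A **121**, 7511 (2017).

[10] J. A. Blackman and A. Wilding, Europhys. Lett. **16**, 115 (1991); N. V. Brilliantov and P. L. Krapivsky, J. Phys. A **24**, 4787 (1991).

[11] J. A. Venables and H. Brune, Phys. Rev. B **66**, 195404 (2002).

[12] Y. Han, É. Gaudry, T. J. Oliveira, and J. W. Evans, arXiv:1605.01959, Sec. 2A.

[13] D. Richardson, Proc. Cambridge Philos. Soc. **74**, 515 (1973).

[14] D. Walton, J. Chem. Phys. **37**, 2182 (1962).
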